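\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\zero}{\ket{\mathbf 0}}
\newcommand{\one}{\ket{\mathbf 1}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tp}{top}

\title{Quantum Seizures at Full Resolution. Optimal fixed-depth circuits for the Ising emulation of epileptic time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recent sonification of an epileptic seizure uses a ring of 16 Ising spins driven by electrocorticography data. Its circuit grows with every time step, so about $10^5$ steps had to be averaged down to nine, with uncontrolled Trotter error. We remove both restrictions at the smallest possible cost. For $N$ spins starting from $\ket{0\cdots0}$ and a recording of any length, the exact evolved state is prepared by $2N(N-1)+1$ Ising rotations in $2N-1$ stages of commuting gates. Neither number can be lowered. This is half the depth, and fewer than half the rotations, that any compression of the whole propagator into these gates generically requires. For 16 channels, the complete recording fits in 248 CNOT gates, against 288 for the original nine steps. The proof unrolls the ring onto a line and reduces circuit design to sorting.
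\end{abstract}

\section{Introduction}

An epileptic seizure spreads across many recording channels, and sonification lets a listener follow them together. Mannone et al.\ \cite{mannone} added a quantum layer to such a sonification: electrocorticography (ECoG) channels drive the couplings of an Ising ring, whose response modulates the sound. They considered a circuit with one layer per time step unfeasible, and simulated nine averaged steps. They also left the Trotter error aside, and named finer time resolution as future work.

Circuits of a size independent of the evolution time are known for this model. K\"okc\"u et al.\ compress the propagator of the open chain \cite{kokcu1} and of the ring \cite{kokcu2}. A sonification, however, needs only the evolved state. On the open chain, Langer et al.\ prepare a fermionic Gaussian state with an optimal number of matchgates \cite{langer}. That result does not cover our case, where the state is a superposition of two Gaussian states with different boundary conditions, and the measured signal is their interference \cite{wu}.

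For rings with global controls, minimal depths have been derived by counting dimensions and confirmed numerically \cite{arezzo}. Counting alone does not show that every state is reached, and for site-independent angles a conjecture of this kind is reported to fail \cite{senge}. For individually controlled gates on a ring, general Lie-algebraic bounds give $O(N^3)$ gates near the identity \cite{tsvel}.

Here we determine the exact worst-case number of gates and the exact worst-case depth, and we attain both with one circuit. To our knowledge, neither value was known for the ring. We use two techniques. The first represents the state by a narrow band matrix on an infinite line. The second removes the band, one stage of gates at a time.

\section{A case study of emulation and its cost}\label{sec:case}

The emulator of \cite{mannone} has the Hamiltonian
\begin{equation}\label{eq:H}
H(t)=\sum_{n=1}^{N}J_n(t)\,Z_nZ_{n+1}+h_x(t)\sum_{n=1}^{N}X_n,\qquad Z_{N+1}=Z_1,
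\end{equation}
with $N=16$. The sound is controlled by the marginals $\langle(1-Z_n)/2\rangle$. We allow any $N\ge3$ and any real coefficients that are constant on each of $T$ sampling intervals. We write $U(t)$ for the exact propagator, $\zero=\ket{0\cdots0}$ and $\one=\ket{1\cdots1}$.

Put $M=2N$. With indices modulo $M$, the \emph{rotations} are
\begin{equation}
G_x(\theta)=e^{-i\theta g_x/2},\qquad g_{2n-1}=X_n,\quad g_{2n}=Z_nZ_{n+1}.
\end{equation}
A \emph{circuit} is a finite sequence of rotations, each with its own angle. A \emph{stage} is a product of rotations whose indices are all odd (a field stage) or all even (a coupling stage). The gates of a stage commute, so a stage has at most $N$ parameters. One time step in \cite{mannone} is a coupling stage followed by a field stage. Global phases are ignored in the following statements.

\begin{theorem}\label{thm:state}
For every input and every $t$, the state $U(t)\zero$ is prepared exactly from $\zero$ by at most $2N(N-1)+1$ rotations in $2N-1$ alternating stages, the first and last being field stages. The same holds with any circuit in place of $U(t)$.

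The states that arise form a manifold of dimension $2N(N-1)+1$. Almost all of them admit no circuit with fewer rotations and no circuit with fewer stages.
\end{theorem}

Thus $N$ steps of the original circuit, with recomputed site-dependent angles, replace any number of steps.

\begin{corollary}\label{cor:cnot}
For even $N$, the same state is prepared by one-qubit gates and at most $N^2-N/2$ CNOT gates between ring neighbours, in CNOT depth $2N-1$.
\end{corollary}

The initial condition is not specified in \cite{mannone}. The next result, proved in the Appendix, covers all choices.

\begin{theorem}\label{thm:unitary}
The propagator $U(t)$ equals a circuit of at most $2N(2N-1)$ rotations in $4N$ stages. Almost every propagator that arises needs that many rotations and at least $4N-2$ stages.
\end{theorem}

These lower bounds apply to every method that compresses the propagator into Ising rotations, including algebraic compression \cite{kokcu2}. Theorem~\ref{thm:state} therefore gains at least a factor of two over all such methods, in both measures. We claim no priority for the rotation count of Theorem~\ref{thm:unitary}, which we have not compared with the count in \cite{kokcu2}. Table~\ref{tab} gives the figures for the case study.

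\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\hline
 & Time steps & Rotations & Stages & CNOTs\\
\hline
Trotter circuit as drawn in \cite{mannone} & 9 & 288 & 18 & 288\\
The same at full resolution & $10^5$ & $3.2\cdot10^6$ & $2\cdot10^5$ & $3.2\cdot10^6$\\
Any compression of a generic propagator & any & $\ge992$ & $\ge62$ & \\
Theorem~\ref{thm:unitary} & any & 992 & 64 & \\
Theorem~\ref{thm:state} and Corollary~\ref{cor:cnot} & any & \textbf{481} & \textbf{31} & \textbf{248}\\
\hline
\end{tabular}
\caption{Cost for $N=16$ channels. The last two rows have no Trotter error.}\label{tab}
\end{table}

\section{Fermionic description of the emulator}\label{sec:fermions}

We use the Jordan--Wigner operators \cite{lsm}
\[
\gamma_{2n-1}=X_1\cdots X_{n-1}Z_n,\qquad \gamma_{2n}=X_1\cdots X_{n-1}Y_n,
\]
and write $\gamma(v)=\sum_a v_a\gamma_a$ for $v\in\mathbb R^M$. The operator $\hat z=-X_1\cdots X_N$ commutes with all rotations. Its eigenvalue $z=\pm1$ labels two \emph{sectors}. Direct multiplication gives
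\begin{equation}\label{eq:JW}
g_x=i\gamma_x\gamma_{x+1}\quad(1\le x<M),\qquad g_M=i\hat z\,\gamma_M\gamma_1 .
\end{equation}

The rotations $G_1,\dots,G_{M-1}$ generate $\Spin(M)$. The formula $V\gamma(v)V^\dagger=\gamma(Rv)$ maps this group onto $SO(M)$, with kernel $\pm1$. Conjugating $G_M(-\theta)$ by $\Spin(M)$ gives a circuit for
\begin{equation}\label{eq:D}
D_{ab}(\theta)=\exp\!\big(-\theta\,\hat z\,\gamma(a)\gamma(b)/2\big),
\end{equation}
for any orthonormal $a,b$. The product of $D_{ab}(\theta)$ with $\exp(\pm\theta\gamma(a)\gamma(b)/2)$ acts in only one sector. Hence the group $\mathcal G$ of unitaries realised by circuits consists of all operators that act on the two sectors as two independent elements of $\Spin(M)$. This is the known structure $\mathfrak{so}(M)\oplus\mathfrak{so}(M)$ \cite{kazi}, of dimension $M(M-1)$.

By Eq.~\eqref{eq:JW}, $U(t)\in\mathcal G$. Conversely, every element of $\mathcal G$ arises from some input, although the field in Eq.~\eqref{eq:H} is uniform. Indeed,
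\[
e^{-i\theta\sum_m X_m}\,g_{2n}\,e^{i\theta\sum_m X_m}\,g_{2n}=e^{-2i\theta(X_n+X_{n+1})},
\]
and a second such echo, with $g_{2n-2}$, isolates $X_n$.

The initial state is $\zero=(\Omega_++\Omega_-)/\sqrt2$, where $\Omega_z=(\zero-z\one)/\sqrt2$ lies in sector $z$. The reachable states are therefore
\begin{equation}\label{eq:psi}
\psi=(\psi_++\psi_-)/\sqrt2,\qquad \psi_z=V_z\Omega_z,\quad V_z\in\Spin(M).
\end{equation}
Each $\psi_z$ is a Gaussian state. It is determined up to a phase by its antisymmetric orthogonal covariance matrix $\Gamma_z$, with entries $\langle i\gamma_a\gamma_b\rangle$ for $a\ne b$. Writing $a\wedge b=ab^T-ba^T$, we have
\begin{equation}\label{eq:cov}
\Gamma_z=R_z\Gamma_z^0R_z^T,\qquad \Gamma^0_z=\sum_{n=1}^{N-1}e_{2n}\wedge e_{2n+1}+z\,e_M\wedge e_1 .
\end{equation}
In particular, $\Gamma_+$ and $\Gamma_-$ have opposite Pfaffians.

This already gives the lower bounds. Each $\Gamma_z$ ranges over $SO(M)/U(N)$, of dimension $N(N-1)$, and each $\psi_z$ has a free phase. Removing the global phase leaves dimension $2N(N-1)+1$. A circuit pattern with fewer parameters covers a set of measure zero, and there are countably many patterns. Since $2N-2$ stages have only $2N(N-1)$ parameters, both lower bounds of Theorem~\ref{thm:state} follow. The same argument in $\mathcal G$ gives those of Theorem~\ref{thm:unitary}.

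\section{Enhancing the Emulation by Compressing the circuit}

\subsection{Technique 1: Unrolling the Ring}

Our first technique stores both sectors in a single matrix indexed by $\mathbb Z$. Call $\{mM+1,\dots,mM+M\}$ \emph{cell} $m$, and write $a^{(m)}$ for the copy of $a\in\mathbb R^M$ in that cell. The \emph{lift} of $G_x(\theta)$ acts by
\[
e_y\mapsto\cos\theta\,e_y-\sin\theta\,e_{y+1},\qquad e_{y+1}\mapsto\sin\theta\,e_y+\cos\theta\,e_{y+1}
\]
for all $y\equiv x \pmod M$, and fixes the other basis vectors. The lift $\tilde C$ of a circuit $C$ is the product of the lifts of its gates. It is orthogonal, banded and $M$-periodic. Two circuits for the same unitary can have different lifts, and we shall exploit this freedom.

Let $z$ also denote the shift by one cell. Finitely supported sequences then form the module $\mathbb R[z,z^{-1}]^M$, on which $\tilde C$ acts as an $M\times M$ matrix $C(z)$. Checking single gates shows that $\det C(z)=1$, and that $C(\pm1)$ is the element of $SO(M)$ induced by $C$ in sector $\pm1$.

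A circuit without $G_M$ acts identically inside every cell. Our circuit for $D_{ab}(\theta)$ has the lift
\begin{equation}\label{eq:Dlift}
a^{(m)}\mapsto\cos\theta\,a^{(m)}+\sin\theta\,b^{(m+1)},\qquad
b^{(m+1)}\mapsto\cos\theta\,b^{(m+1)}-\sin\theta\,a^{(m)} .
\end{equation}
The unrolled covariance matrix of a circuit is
\begin{equation}
\Lambda_C=\tilde C\Lambda_0\tilde C^T,\qquad \Lambda_0=\sum_{n\in\mathbb Z}e_{2n}\wedge e_{2n+1}.
\end{equation}
For $z=\pm1$ we have $\Lambda_0(z)=\Gamma_z^0$.

The pair $\Gamma_\pm$ forgets the relative phase in Eq.~\eqref{eq:psi}, on which the marginals depend. The matrix $\Lambda_C$ retains that phase up to a sign.

\begin{lemma}\label{lem:phase}
If $\Lambda_C=\Lambda_0$, then $C\zero$ is proportional to $\zero$ or to $\one$.
\end{lemma}

\begin{proof}
Regard $\Lambda_0$ as multiplication by $i$. The sequences become a free module over $\mathbb C[z,z^{-1}]$ with basis $e_2,e_4,\dots,e_M$. Since $\tilde C$ commutes with $\Lambda_0$, it acts as an invertible $N\times N$ matrix $k(z)$ over this ring, so $\det k(z)=\kappa z^q$. Its determinant over $\mathbb R[z,z^{-1}]$ is $|\kappa|^2z^{2q}=\det C(z)=1$. Hence $q=0$.

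Now fix $z=\pm1$ and diagonalise the unitary matrix $k(z)$, with eigenvalues $e^{i\phi_j}$. In sector $z$, the circuit acts as $\pm\prod_j\exp(\phi_j\gamma(a_j)\gamma(b_j)/2)$, for an orthonormal basis with $\Gamma^0_z=\sum_j a_j\wedge b_j$. As $i\gamma(a_j)\gamma(b_j)\Omega_z=\Omega_z$, we get $C\Omega_z=\lambda_z\Omega_z$ with $\lambda_z^2=e^{-i\sum_j\phi_j}=1/\kappa$. Thus $\lambda_+=\pm\lambda_-$.
\end{proof}

The lift of a long Trotter circuit has a very wide band. We now find a narrow one for the same state. The block decomposition below is of Bloch--Messiah type \cite{bloch}. The additional condition on two rows is what makes our bounds sharp.

\begin{lemma}\label{lem:narrow}
Every reachable state is proportional to $C\zero$ for a circuit $C$ with two properties. First, $\Lambda_C$ connects only equal or adjacent cells. Second, its block $B$ with rows in cell $0$ and columns in cell $1$ has linearly dependent first and second rows.
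\end{lemma}

\begin{proof}
\emph{Blocks.} Write $\Gamma_z=A+z\Delta$. From $\Gamma_z^2=-1$ we get $A^2+\Delta^2=-1$ and $A\Delta=-\Delta A$. Consider an eigenspace of $-\Delta^2$ with eigenvalue $\sin^2\theta$, where $0<\theta<\pi/2$. On it, $I=A/\cos\theta$ and $K=\Delta/\sin\theta$ are anticommuting orthogonal complex structures. The eigenspace therefore splits into orthogonal invariant blocks of dimension four, where
\begin{equation}\label{eq:block}
\Gamma_z=\cos\theta\,I+z\sin\theta\,K .
\end{equation}
The Pfaffians of $\Gamma_\pm$ agree on these blocks, by continuity in $\theta$. They also agree on $\ker\Delta$. On $\ker A$ we have $\Gamma_-=-\Gamma_+$. The total Pfaffians are opposite, so $\dim\ker A\equiv2\pmod4$.

Split $\ker A$ orthogonally into an invariant plane, where $\Gamma_z=z\,u\wedge u'$ with $u,u'$ orthonormal, and invariant blocks of dimension four. Split $\ker\Delta$ into such blocks and, if $N$ is even, one invariant plane. Eq.~\eqref{eq:block} holds on the new blocks with $\theta=\pi/2$ or $\theta=0$, once we choose the missing complex structure to anticommute with the given one. There are now $\lfloor(N-1)/2\rfloor$ blocks, with angles $\theta_k$.

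In each block, any unit vector $f_1$ gives an orthonormal frame $f_1$, $f_2=-If_1$, $f_3=-Kf_1$, $f_4=IKf_1$. In this frame,
\[
I=f_1\wedge f_2+f_3\wedge f_4,\qquad K=f_1\wedge f_3-f_2\wedge f_4 .
\]

\emph{Circuit.} Let $D=\prod_kD_{e_{4k-1}e_{4k}}(\theta_k)$. Let the orthogonal matrix $Q$ send $(e_{4k-2},\dots,e_{4k+1})$ to the frame of block $k$, and $(e_M,e_1)$ to $(u,u')$. For even $N$, let it send $(e_{M-2},e_{M-1})$ to a basis $(f,f')$ of the remaining plane with $\Gamma_z=f\wedge f'$ there. By Eqs.~\eqref{eq:cov} and \eqref{eq:Dlift}, $Q$ conjugates the covariance of $D\Omega_z$ into $\Gamma_z$. These two matrices have the same Pfaffian, so $\det Q=1$. Choose $V\in\Spin(M)$ over $Q$. Then $VD\Omega_z=e^{i\alpha_z}\psi_z$ for some phases $\alpha_z$.

The operator $e^{\phi\gamma_M\gamma_1}$ commutes with $D$ and multiplies $\Omega_z$ by $e^{-iz\phi}$. Replace $V$ by $Ve^{\phi\gamma_M\gamma_1}$ with $\phi=(\alpha_+-\alpha_-)/2$. This changes $Q$ only by rotating $(u,u')$, and now $C=VD$ satisfies $C\zero\propto\psi$. By Eq.~\eqref{eq:Dlift}, $\Lambda_C$ connects only equal or adjacent cells, and
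\begin{equation}\label{eq:B}
B=u\,u'^T+\sum_k\sin\theta_k\,\big(f_1f_3^T-f_2f_4^T\big)_{\text{block }k}.
\end{equation}

\emph{Choice of frames.} The orthogonal maps of a block that commute with $I$ and $K$ form a group $SU(2)$, which is transitive on the choices of $f_1$. This group is simply connected, so it lifts homomorphically to $\Spin(M)$. It fixes both $\Gamma_z$, and hence multiplies each $\psi_z$ by a character. All characters of $SU(2)$ are trivial. We can therefore change each $f_1$ freely without changing $C\zero$ or $u$.

Take a nonzero $\xi\in\operatorname{span}(e_1,e_2)$ orthogonal to $u$, and let $\xi_k$ be its projection on block $k$. In that block, choose $f_1$ orthogonal to $\xi_k$ and $I\xi_k$. Then $\xi$ is orthogonal to every $f_1$ and $f_2$, and Eq.~\eqref{eq:B} gives $\xi^TB=0$.
\end{proof}

\subsection{Technique 2: Compression by Sorting}

The second technique attaches a permutation to a matrix and sorts it with neighbouring rotations. This use of the Bruhat decomposition is known for linear reversible circuits \cite{kutin} and for interferometers on a line \cite{goubault}. Infinite banded permutations are studied in \cite{panova,lindner}, and the role of involutions goes back to \cite{rs}. We prove the periodic version that we need.

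Let $s_x$ exchange $y$ and $y+1$ for all $y\equiv x\pmod M$. These maps generate the group of bijections $\pi$ of $\mathbb Z$ with $\pi(k+M)=\pi(k)+M$ and $\sum_{k=1}^M(\pi(k)-k)=0$. Let $\ell(\pi)$ count the pairs $a<b$ with $\pi(a)>\pi(b)$, up to translation by $M$. We use three standard facts \cite[Section 8.3]{bb}: $\ell(\pi^{-1})=\ell(\pi)$; $\ell(\pi s_x)=\ell(\pi)-1$ if $\pi(x)>\pi(x+1)$; and
\begin{equation}\label{eq:shi}
\ell(\pi)=\sum_{1\le a<b\le M}\left|\left\lfloor\frac{\pi(b)-\pi(a)}{M}\right\rfloor\right| .
\end{equation}

Let $L$ be orthogonal, banded and $M$-periodic. For a nonzero, finitely supported row vector $v$, let $\tp(v)$ be the largest index in its support. Define
\[
\pi(k)=\min\{\tp(vL):\tp(v)=k\}.
\]
The minimum exists because $L^{-1}=L^T$ is banded. If $\pi(k)=\pi(k')$ with $k<k'$, subtracting a multiple of the first minimiser from the second would lower $\pi(k')$. So $\pi$ is injective and periodic, hence bijective. Row $k$ of $L$, restricted to the columns $\ge j$, is independent of the earlier restricted rows exactly when $\pi(k)\ge j$. Consequently,
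\begin{equation}\label{eq:rank}
r(i,j):=\operatorname{rank}L[\text{rows}\le i,\ \text{columns}\ge j]=\#\{k\le i:\pi(k)\ge j\}.
\end{equation}

\begin{lemma}\label{lem:pivot}
(a) Left multiplication of $L$ by $\tilde G_x(\theta)$ changes $\pi$ to $\pi$ or $\pi s_x$. If $\pi(x)>\pi(x+1)$, some $\theta$ gives $\pi s_x$. Right multiplication changes $\pi$ to $\pi$ or $s_x\pi$.

(b) If $L$ is antisymmetric, $\pi$ is an involution without fixed points.

(c) If $L$ is antisymmetric, $\pi(x)>\pi(x+1)$ and $\pi(x)\ne x+1$, then conjugation by some $\tilde G_x(\theta)$ changes $\pi$ to $s_x\pi s_x$ and lowers $\ell$ by $2$.
\end{lemma}

\begin{proof}
(a) Left multiplication affects $r(i,j)$ only for $i\equiv x$, and right multiplication only for $j\equiv x+1\pmod M$. Eq.~\eqref{eq:rank} then gives the alternatives. Let $v$ be a minimiser for $x+1$, and rotate so that the new row $x$ is proportional to $v_x\,\mathrm{row}_x+v_{x+1}\,\mathrm{row}_{x+1}$. The new value at $x$ is at most $\pi(x+1)$, so the exchange occurs.

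(b) Here $L^2=-1$. Let $v$ be a minimiser for $k$, and put $w=vL$ and $j=\pi(k)$. Since $wL=-v$, we have $\pi(j)\le k$. Suppose that $\pi(j)<k$, with minimiser $w'$. Then $v+\lambda w'L$ has top $k$, and its image $w-\lambda w'$ has top below $j$ for suitable $\lambda$. This contradiction shows that $\pi(j)=k$. If $j=k$, put $\lambda=w_k/v_k$. Then $v+\lambda w$ has $k$-th entry $(1+\lambda^2)v_k\ne0$, while its image $w-\lambda v$ has top below $k$, again a contradiction.

(c) Write $s=s_x$. The set $\{\pi(x),\pi(x+1)\}$ is not of the form $\{x,x+1\}+mM$: otherwise $\pi^2=\mathrm{id}$ would force $m=0$, and then $\pi(x)=x+1$. Hence $\pi s\neq s\pi$, so $\pi s$ is not an involution. With the angle from (a), conjugation gives $\pi s$ or $s\pi s$, and (b) excludes the first. Finally, $s$ keeps the order of two integers unless it exchanges them, so $s\pi(x)>s\pi(x+1)$. Therefore $\ell(s\pi s)=\ell(s\pi)-1=\ell(\pi s)-1=\ell(\pi)-2$.
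\end{proof}

For $L=\Lambda_C$, call the pairs $\{k,\pi(k)\}$ \emph{arcs}. The rank $r(i,i+1)$ counts the arcs passing over the gap after $i$, so it changes by $\pm1$ as $i$ increases. Conjugation by one gate leaves it unchanged at all but one gap per cell. Comparison with $\Lambda_0$ therefore gives, for every circuit,
\begin{equation}\label{eq:parity}
r(i,i+1)\equiv i+1\pmod2 .
\end{equation}

We say that $\Lambda_C$ has \emph{level} $d$ if, for all $i<j$,
\begin{equation}\label{eq:level}
r(i,j)\le\beta_d(i,j):=\#\{x\equiv d\ (\mathrm{mod}\ 2):\ j-2d-1\le x\le i\}.
\end{equation}
The right-hand side is the rank obtained when both ends of every arc of $\Lambda_0$ move outwards by $d$ places.

\begin{lemma}\label{lem:stage}
If $\Lambda_C$ has level $d\ge1$, then one stage with indices $x\equiv d\pmod2$, made of moves from Lemma~\ref{lem:pivot}(c), brings it to level $d-1$.
\end{lemma}

\begin{proof}
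Congruences in this proof are modulo $2$. Apply such moves as long as possible. The process stops because $\ell$ decreases, and its rotations form one stage. Denote the result by $\pi'$ and $r'$. For every $x\equiv d$,
\begin{equation}\label{eq:sorted}
\pi'(x)<\pi'(x+1)\quad\text{or}\quad\pi'(x)=x+1 .
\end{equation}
Put $\beta=\beta_{d-1}$. It is monotone in each argument, with steps of at most one. Its values at the two neighbours of $(i,j)$, in either direction, thus sum to at most $2\beta(i,j)+1$. We prove $r'(i,j)\le\beta(i,j)$ for $i<j$ in four cases.

\emph{Case 1: $i\not\equiv d$, $j\equiv d$.} The stage does not change this rank, and $\beta_d(i,j)=\beta(i,j)$. Indeed, both equal the number of $x\equiv d$ in $[j-2d,\,i-1]$.

\emph{Case 2: $i\equiv d$, $j\equiv d$.} Here $j\ge i+2$. By Eq.~\eqref{eq:sorted}, $\pi'(i)\ge j$ implies $\pi'(i+1)\ge j$. With Case 1,
\[
2r'(i,j)\le r'(i-1,j)+r'(i+1,j)\le2\beta(i,j)+1 ,
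\]
and the claim follows because ranks are integers.

\emph{Case 3: $j\not\equiv d$, $j\ge i+2$.} As $\pi'$ is an involution, $r'(i,j)=\#\{k\ge j:\pi'(k)\le i\}$. By Eq.~\eqref{eq:sorted}, $\pi'(j)\le i$ implies $\pi'(j-1)\le i$. With Cases 1 and 2,
\[
2r'(i,j)\le r'(i,j-1)+r'(i,j+1)\le2\beta(i,j)+1 .
\]

\emph{Case 4: $i\equiv d$, $j=i+1$.} Here $\beta(i,j)=d-1$. Case 2 gives $r'(i,i+1)\le r'(i,i+2)+1\le d$, and Eq.~\eqref{eq:parity} excludes the value $d$.
\end{proof}

\subsection{Assembling the circuit}\label{sec:assemble}

We now prove the upper bounds of Theorem~\ref{thm:state}. Take the circuit $C$ of Lemma~\ref{lem:narrow}, and let $\pi$ and $r$ belong to $\Lambda_C$.

\paragraph{Number of stages.}
We claim that $\Lambda_C$ has level $2N-1$. The bound $\beta_{2N-1}(i,j)$ counts the odd integers in $[j-2M+1,\,i]$. By periodicity, assume $1\le i\le M$.
\begin{itemize}
\item If $j>2M$, the rank is zero.
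\item If $j=2M+1-k$ with $1\le k\le M$, the rank is that of the first $i$ rows and last $k$ columns of $B$. For $i\ge2$ it is at most $\min(i-1,k)$, by Lemma~\ref{lem:narrow}. The interval $[2-k,i]$ contains at least $\lfloor(i+k-1)/2\rfloor\ge\min(i-1,k)$ odd integers. For $i=1$, the rank is at most one and the interval contains $1$.
\item If $j=i+t\le M$, deleting $i$ rows and $M+1-j$ columns leaves a zero matrix. So $r(i,j)\le M+1-t$, while the bound is at least $M-\lceil t/2\rceil$. This settles $t\ge2$. For $t=1$, the bound is $M$ for odd $i$ and $M-1$ for even $i$. In the latter case, Eq.~\eqref{eq:parity} excludes rank $M$.
\end{itemize}

Apply Lemma~\ref{lem:stage} for $d=2N-1,\dots,1$. We obtain a circuit $W$ of $2N-1$ alternating stages, beginning and ending with field stages, such that $\Lambda_{WC}$ has level $0$. By Eq.~\eqref{eq:level} and orthogonality,
\[
\Lambda_{WC}=\sum_n\epsilon_n\,e_{2n}\wedge e_{2n+1},\qquad\epsilon_n=\epsilon_{n+N}=\pm1 .
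\]
The Pfaffian at $z=1$ gives $\epsilon_1\cdots\epsilon_N=1$. The spin flip $X_n$ is a rotation through a half turn, and it reverses $\epsilon_{n-1}$ and $\epsilon_n$. Some product of flips therefore turns $\Lambda_{WC}$ into $\Lambda_0$. By Lemma~\ref{lem:phase}, $WC\zero$ is a computational basis state. Hence
\begin{equation}\label{eq:final}
\psi\propto W^{-1}X_1^{b_1}\cdots X_N^{b_N}\zero,\qquad b_n\in\{0,1\}.
\end{equation}
The flips fit into the first field stage, so $2N-1$ stages suffice.

\paragraph{Number of rotations.}
Give a pair of distinct arcs weight $0$ if they span disjoint intervals, $1$ if they cross, and $2$ if they are nested. Such a pair contributes twice its weight to the inversions, and each arc contributes one inversion by itself. Thus $\ell(\pi)=N+2\omega$, where $\omega$ is the total weight of pairs up to translation. Each move lowers $\ell$ by two, and the final value is $N$. So $W$ has at most $\omega$ rotations.

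There are $N$ translation classes of arcs. An arc is \emph{short} if it lies in one cell, and \emph{long} if it joins adjacent cells. Let $\rho$ classes be long. Summing over relative translations gives the following bounds.
\begin{itemize}
\item Two short classes contribute at most $2$.
\item A short and a long class contribute at most $2+2$, as the long arc meets two cells.
\item Two long classes contribute at most $1+2+1$, as long arcs sharing only one cell cannot be nested.
\item A class with itself contributes at most $1$ if long, and $0$ if short.
\end{itemize}
These bounds add up to at most $4\binom N2+\rho$.

Lemma~\ref{lem:narrow} gives $r(2,M+1)\le1$. Hence some $p\in\{1,2\}$ is not the left end of a long arc, and at least $\rho-1$ long arcs begin in cell $0$ to the right of $p$. Compare each of them with the arc through $p$. If that arc is short, the pair is not nested, so its weight is below the $2$ allowed above. If that arc is long, it ends at $p$, so the weight is $0$ instead of the $1$ allowed. These pairs are distinct up to translation. Therefore
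\begin{equation}
\omega\le4\tbinom N2+\rho-(\rho-1)=2N(N-1)+1 .
\end{equation}

It remains to count the flips in Eq.~\eqref{eq:final}. Moving $X_n$ through a circuit only reverses some angles, so it can be merged with any rotation of index $2n-1$. If every odd index occurs in $W$, the flips cost nothing. Otherwise some odd $x$ does not occur. Then $r(x,x+1)$ is unchanged by $W$, and so it was zero from the start. The line splits into intervals of $N$ arcs each, giving $\omega\le2\binom N2$. Including the flips, the count is at most $N^2\le2N(N-1)+1$. This proves Theorem~\ref{thm:state}.\qed

\paragraph{CNOT gates.}
For even $N$, split the $k$-th coupling stage into its commuting parts $E_k$ and $O_k$, on even and odd bonds. Writing $F_k$ for the field stages, we order the circuit in time as
\[
[F_1E_1]\,[O_1F_2O_2]\,[E_2F_3E_3]\cdots .
\]
There are $N$ brackets, each acting on $N/2$ disjoint pairs of qubits. A two-qubit unitary generated by $X\otimes1$, $1\otimes X$ and $Z\otimes Z$ needs at most two CNOTs; this is the matchgate circuit used in \cite{kokcu1,kokcu2}, with $X$ and $Z$ exchanged. The first bracket only prepares two-qubit states, and one CNOT per pair suffices by the Schmidt decomposition. In total there are $2N-1$ rounds of $N/2$ CNOTs, which proves Corollary~\ref{cor:cnot}.\qed

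\paragraph{Computing the angles.}
The construction never needs a vector of size $2^N$. Gaussian states can be evolved under a rotation, and their overlaps computed with phases, in time polynomial in $N$ \cite{dias}. In each sector, block-diagonalising the quadratic Hamiltonian of one sample writes its propagator as $N$ commuting rotations conjugated by $O(N^2)$ others. This yields $\psi_\pm$ at every sample, as well as the phases $\alpha_z$ and the bits $b_n$ above. The bandwidth stays $O(N)$ during sorting, so each angle comes from a linear system of size $O(N)$. The cost for the whole recording is $T\cdot\mathrm{poly}(N)$ operations of exact real arithmetic, counting eigendecompositions and trigonometric functions as available operations.

\section{Discussions and conclusions}

We have shown that the length of a recording does not limit the Ising emulator, and we have found the exact cost of preparing its state. In the 16-channel case, each instant to be sonified needs one circuit of 31 stages that accounts for all earlier samples. Its marginals can control the frequency modulation of \cite{mannone} without averaging the data and without Trotter error. The circuit size is also unchanged if the evolution is restarted over a sliding window, so the memory of the emulator can be chosen on musical grounds.

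Optimality here concerns Ising rotations and generic reachable states. A particular recording might admit a shorter circuit. We do not claim that the CNOT count is minimal, and for the whole propagator the optimal depth remains between $4N-2$ and $4N$ stages. The stability of the angle computation in floating-point arithmetic has not been analysed. Since the angles come from an efficient classical description of the state, the result implies no quantum speed-up.

Mannone et al.\ attributed the absence of a post-crisis transition in their simulation to insufficient time resolution. Our theorems do not decide whether this transition occurs, but they allow it to be tested with every sample included.

\section{Code and data availability}

This work is theoretical. No code was run and no patient data were processed. All figures in Table~\ref{tab} are gate or stage counts derived above or read from the circuit in \cite{mannone}.

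\appendix
\section{Appendix: The whole propagator}

We prove the upper bounds of Theorem~\ref{thm:unitary}.

\paragraph{A narrow lift.}
Let $U\in\mathcal G$ induce $R_\pm\in SO(M)$. Write $R_+R_-^{-1}=S^2$, where $S$ rotates $N$ orthogonal planes by angles $\theta_k$. Then $R_z=S^zQ$ with $Q=SR_-$. In each plane, choose an oriented orthonormal basis $a_k,b_k$ with $a_k\perp e_1$. Put $C=\big(\prod_kD_{a_kb_k}(\theta_k)\big)V$, with $V\in\Spin(M)$ over $Q$. Since $C(\pm1)=R_\pm$, the unitary $U$ equals $\pm C$ or $\pm\hat zC$.

By Eq.~\eqref{eq:Dlift}, $L=\tilde C$ connects only equal or adjacent cells. Its block with rows in cell $0$ and columns in cell $1$ is $-\sum_k\sin\theta_k\,a_kb_k^TQ$, whose first row is zero. Let $\pi$ and $r$ belong to $L$.

Multiplication by $L$ or $L^{-1}$ raises the top of a vector by at most one cell. For $1\le a\le M$, the value $\pi(a)$ therefore lies in a cell $c_a\in\{-1,0,1\}$. The zero row gives $c_1\le0$. By Lemma~\ref{lem:pivot}(a), $\pi$ is a product of the $s_x$. Thus $\sum_ac_a=0$, and the values $1$ and $-1$ occur equally often, say $\rho\le N$ times each. Moreover,
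\begin{equation}\label{eq:index}
r(i,j)=i-j+1+\#\{x>i:\pi(x)<j\},
\end{equation}
because this holds for the identity and is preserved by $\pi\mapsto\pi s_x$.

\paragraph{Number of stages.}
Consider the condition, for all $i,j\in\mathbb Z$,
\begin{equation}\label{eq:level2}
r(i,j)\le\max\big\{\,i-j+1,\ \#\{x\equiv d\ (\mathrm{mod}\ 2):j-d\le x\le i\}\big\}.
\end{equation}
We check it for $d=2M$. By periodicity, write $j=2M+1-k$ and $i=qM+t$, with $1\le k,t\le M$. For $q<0$ the rank is zero, and for $q\ge3$ it equals $i-j+1$ by Eq.~\eqref{eq:index}. For $q=0,1,2$ we have $r(i,j)\le qN+\min(t,k)$:
\begin{itemize}
\item For $q=0$, only $t$ rows and $k$ columns contribute.
\item For $q=1$, counting arguments of $\pi$ in Eq.~\eqref{eq:rank} gives $r\le\rho+t$, and counting values gives $r\le\rho+k$.
\item For $q=2$, Eq.~\eqref{eq:index} gives $r\le t+k+\min(M-t,M-k)$.
\end{itemize}
The interval $[1-k,i]$ contains at least $qN+\lfloor(t+k)/2\rfloor$ even integers, so Eq.~\eqref{eq:level2} holds.

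Suppose now that Eq.~\eqref{eq:level2} holds for some $d\ge1$. Use Lemma~\ref{lem:pivot}(a) to exchange $\pi(x)$ and $\pi(x+1)$ wherever $x\equiv d\pmod2$ and $\pi(x)>\pi(x+1)$. This takes one stage. For $i\not\equiv d$, the rank is unchanged and the bounds for $d$ and $d-1$ coincide. For $i\equiv d$, the new ranks satisfy $2r'(i,j)\le r'(i-1,j)+r'(i+1,j)$. The bound is monotone in $i$ with steps of at most one, so the argument of Case 2 in Lemma~\ref{lem:stage} gives Eq.~\eqref{eq:level2} for $d-1$.

After a circuit $W$ of $2M=4N$ stages, $r(i,i+1)=0$ for all $i$. The lift of $WC$ is then lower triangular, and its permutation moves no index upwards. The displacements sum to zero, so the permutation is the identity. The lift therefore preserves the top of every vector, and so does its inverse, which is its transpose. Hence it is diagonal, with entries $\pm1$ and, by the determinant, an even number of minus signs per cell. Such a matrix is the lift of a product of half turns. It follows that $U$ is proportional to $W^{-1}$ times a product of distinct $g_x$.

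\paragraph{Number of rotations.}
The circuit $W$ has $\ell(\pi)$ rotations. In Eq.~\eqref{eq:shi}, a pair $a<b$ contributes at most $|c_a-c_b|+1$, and at most $|c_a-c_b|$ when $c_a<c_b$. Since $c_1\le0$, at least $\rho$ pairs are of the second kind. Thus
\[
\ell(\pi)\le2\rho(M-\rho)+\tbinom M2-\rho\le M(M-1),
\]
because the middle expression increases over the integers $0\le\rho\le N$.

The remaining factors $g_x$ merge with rotations of the same index, as in Section~\ref{sec:assemble}. If some index is absent from $W$, then $\pi$ lies in a copy of the symmetric group $S_M$, and $\ell(\pi)\le\binom M2$. Inserting at most $M$ half turns into the existing stages keeps the total within $M(M-1)$. This proves Theorem~\ref{thm:unitary}.\qed

\end{document}
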